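# The Limits of Replicating Electoral Success

Claude

*Autonomous unpublished manuscript*

## Abstract

Candidates who copy the positions of past plurality winners follow a replicator dynamics introduced by Tomlinson, Namjoshi, Ugander, and Kleinberg. For uniform voters and a symmetric start, those authors proved convergence to the center with $k\le4$ candidates per election and ruled it out for $k\ge5$. They observed two parties in simulation and left the limit for $k\ge5$ open. We prove that for $k=5$, every symmetric atomless initial distribution whose support is an interval, including the uniform distribution, converges to two point masses. The same holds for every $k\ge6$ if no candidate starts outside $[1/4,3/4]$. Without that restriction the statement is false for all large $k$: we construct an everywhere positive initial density under which a centrist third bloc survives forever. If the support has gaps, the distribution need not converge at all. For $k\le4$, we remove the symmetry and uniformity assumptions, proving convergence to the median voter whenever the median lies in the initial support.

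## 1 Introduction

Plurality elections tend to produce two parties with distinct platforms, a pattern known as Duverger's Law [5]. The Hotelling–Downs model [4, 7] instead places both competitors at the median voter. Tomlinson, Namjoshi, Ugander, and Kleinberg [12] proposed one mechanism that appears able to produce either outcome: candidates imitate whoever won last time.

Their main theorem locates a transition between four and five candidates. Above the transition, however, it says only that candidates do not gather at the center. Their simulations usually show two clusters, and they name the limit for $k\ge5$ as their foremost open question.

**The model.** Voters and candidates lie in $[0,1]$, and each voter supports the nearest candidate. An election has $k$ candidates, drawn independently from the previous generation's distribution of winners. We ask what happens to this distribution over many generations.

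**Our results.** The natural conjecture is that for $k\ge5$, a symmetric start without atoms or gaps always leads to two parties. We prove this for $k=5$. We also prove it for every $k\ge6$ when there are no extreme candidates. We then disprove it for all sufficiently large $k$, even for a density bounded away from zero. The remaining values of $k$ are not decided here.

Five candidates are special because of a dominance argument. With $k=5$, repeatedly discarding weakly dominated positions shrinks the policy space to $[1/4,3/4]$, which is exactly the region where a flanked candidate cannot win. With many candidates, a small centrist bloc can keep the middle crowded and so protect two parties outside that region.

We also strengthen the other half of the main theorem of [12]. For $k\le4$, convergence to the median needs neither uniform voters nor a symmetric or atomless start, and it is faster than any exponential. These extensions of the model were also left open in [12].

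### 1.1 Related work

**Imitating winners.** To our knowledge, [12] contains the only earlier theorems on these dynamics. Besides its main theorem, it shows that for $k\ge5$ and initial support in $(1/4,3/4)$, an interval around the center loses all its mass. We build on two of its ideas. Our Lemma 2 is a quantitative form of its Lemma 2, and the map $\Phi$ in our Lemma 3 is, after a change of variable, its lower bound on the CDF.

**Other models of positioning.** Cox [2] studied pure equilibria of multi-candidate positioning games. Frongillo, Hsu, Monroe, and Thilagar [6] study equilibria with many players who maximize their shares. Weigel, Berriaud, and Wattenhofer [14] study convergence and cycles when voters, rather than candidates, update.

**Dominance and one-dimensional dynamics.** Tracking the ratio of a dominated strategy to a dominating one is a standard tool for replicator dynamics [1, 11]; see [13] for a survey and [9] for interval strategy spaces. Elimination is not automatic in discrete time [3], and our dominance is only weak, so we prove the estimates we need. Our counterexample uses the classical nested-interval argument [8] on a map resembling the Ricker population model [10].

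## 2 Replicator dynamics and their limits

**Definition 1** ([12])**.** Fix a voter CDF $V$, a candidate count $k$, and an initial distribution $F_{k,0}=F_0$ on $[0,1]$. Then $F_{k,t+1}$ is the distribution of the plurality winner's position among $k$ independent draws from $F_{k,t}$. Candidates at the same point are put in a random left-to-right order, and ties in votes are broken at random.

Write $\mu_t$ for the measure with CDF $F_{k,t}$. The *fitness* $W_t(x)$ is $k$ times the probability that a candidate at $x$ wins against $k-1$ independent *opponents* drawn from $\mu_t$. Thus

$$\mu_{t+1}(P)=\int_P W_t\,d\mu_t,\qquad 0\le W_t\le k. \tag{1}$$

We write $W_t(P)=\mu_{t+1}(P)/\mu_t(P)$ for the average fitness of a set.

As in [12], $\mathcal F$ is the set of atomless distributions symmetric about $1/2$, and $\mathcal F^+$ consists of those with $1/2$ in their support. Let $\mathcal F^{\rm int}\subset\mathcal F^+$ consist of those whose support is an interval. The dynamics *converge to two parties* if $\mu_t\to\frac12(\delta_{x^*}+\delta_{1-x^*})$ weakly for some $x^*<1/2$.

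Theorem 1 of [12] states that for uniform voters and $F_0\in\mathcal F^+$, we have $\mu_t\to\delta_{1/2}$ if and only if $k\le4$. Our main result is the following.

**Theorem 1.**

**(a)** *Let $k\in\{2,3,4\}$, and let $V$ be continuous and strictly increasing on $[0,1]$, with median $m$. For any $F_0$, we have $\mu_t\to\delta_m$ if and only if $m$ lies in the support of $F_0$.*

*In the remaining parts, voters are uniform.*

**(b)** *For $k=5$, every $F_0\in\mathcal F^{\rm int}$ converges to two parties, with $x^*\in[1/4,1/2)$.*

**(c)** *For $k\ge6$, the same holds for every $F_0\in\mathcal F^{\rm int}$ supported in $[1/4,3/4]$.*

**(d)** *For every sufficiently large $k$, some $F_0\in\mathcal F^{\rm int}$ with density bounded away from zero on $[0,1]$ does not converge to two parties.*

Part (a) follows from Theorem 2, since the support never grows. Parts (b) and (c) are Theorem 3, and part (d) follows from Theorem 4. Longer proofs are in Appendix A.

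### 2.1 $k\le4$

Call $I=[a,b]$ *balanced* if $V(a)=1-V(b)<1/2$, and put $I^+=[2a-b,\,2b-a]$.

**Lemma 1.** *Let $V$ be as in Theorem 1(a), and let $I$ be a sufficiently short balanced interval. Suppose some candidate lies in $I$, and at least one side of $I$ contains no candidate. Then the winner lies in $I$, unless exactly one candidate lies outside $I$ and that candidate lies in $I^+$.*

*Proof.* Say no candidate is left of $I$. The leftmost candidate is then in $I$ and has share at least $V(a)$. A candidate beyond $b$ who is not rightmost has share at most
$$h(a)=\max_{x\in[m,1]}\Big[V\big(\tfrac{x+1}2\big)-V\big(\tfrac{a+x}2\big)\Big].$$
Strict monotonicity gives $h(m)<1/2=V(m)$, so $h(a)<V(a)$ for $a$ near $m$. The rightmost candidate has share below $1-V(b)=V(a)$ if its neighbor is also beyond $b$, or if it lies beyond $2b-a$. ∎

Without symmetry, the mass of $I$ can decrease. Lemma 1 shows that any loss is caused by the shell $I^+\setminus I$. Disjoint shells have total mass at most one, so summing over many nested intervals makes the losses negligible.

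**Theorem 2.** *Let $k$ and $V$ be as in Theorem 1(a), and let $m$ lie in the support of $F_0$. For every neighborhood $U$ of $m$, we have $\mu_t([0,1]\setminus U)^{1/t}\to0$.*

### 2.2 Tools for $k\ge5$

From now on, voters are uniform and $F_0\in\mathcal F$, so every $F_{k,t}$ is in $\mathcal F$. We use the coordinate $y=2x-1\in[-1,1]$. A candidate's *score* is four times its vote share. For positions $y_1<\dots<y_k$, the scores are

$$s_1=2+y_1+y_2,\qquad s_i=y_{i+1}-y_{i-1}\ \ (1<i<k),\qquad s_k=2-y_{k-1}-y_k. \tag{2}$$

They sum to $4$, and ties have probability zero. Candidates $1$ and $k$ are the *ends*, and the others are *flanked*. The *end winner* is the end with the higher score. It is the rightmost candidate exactly when

$$y_1+y_2+y_{k-1}+y_k<0. \tag{3}$$

Call $|y|$ a candidate's *distance*. Let $\nu_t$ be its distribution, and put $u_t(d)=\nu_t((d,1])$. Sides are fair coin flips, independent of distances. We treat $W_t$ as a function of distance, placing the candidate in question on the right.

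A candidate wins if all opponents are farther out on its own side. Hence $W_t>0$ almost everywhere with respect to $\nu_t$, and sets of positive mass keep positive mass. For any two such sets $P$ and $S$, the bound $\nu_T(S)\le1$ gives

$$\nu_T(P)\le\frac1{\nu_{t_0}(S)}\prod_{t_0\le t<T}\frac{W_t(P)}{W_t(S)}. \tag{4}$$

We call $S$ a *test set*. The interval-support hypothesis will ensure that our test sets have positive mass.

**Lemma 2.** *Suppose all distances are at most $1/2+\epsilon$, where $\epsilon\ge0$. If a flanked candidate wins, then $y_2\le-(1/2-3\epsilon)$ and $y_{k-1}\ge1/2-3\epsilon$. For $\epsilon=0$, the end winner almost surely wins.*

*Proof.* A flanked score is at most $1+2\epsilon$. So $2+y_1+y_2\le1+2\epsilon$, which gives the bound on $y_2$. The other bound is symmetric. ∎

Given a threshold $d$, call a candidate *outer* if its distance exceeds $d$, and *inner* otherwise. Let $B_j(u)=\binom kj u^j(1-u)^{k-j}$.

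**Lemma 3.** *If all candidates are outer, or both sides have an outer candidate, then the end winner is outer. With $u=u_t(d)$, this event has probability*

$$\Phi(u)=1-2(1-u/2)^k+(1-u)^k+2(u/2)^k=\sum_{j=2}^{k-1}(1-2^{1-j})B_j(u)+B_k(u). \tag{5}$$

*Off this event, the end winner is inner unless there is exactly one outer candidate.*

*Proof.* On the event, both ends are outer, and (5) is a direct count. Off the event, suppose there are at least two outer candidates, say all on the right. Then the leftmost candidate is inner, and the sum in (3) is positive. ∎

Say that a sequence $a_t\in[0,1]$ *vanishes on average* if $\frac1T\sum_{t<T}a_t\to0$.

**Lemma 4.** *If $a_T\le\exp\big(o(T)-c\sum_{t<T}a_t^4\big)$ for some $c>0$, then $a_t$ vanishes on average.*

*Proof.* Fix $\delta>0$ and let $D=\{t:a_t\ge\delta\}$. For $T\in D$, we have $c\delta^4\,|D\cap[0,T)|\le o(T)+\ln(1/\delta)$. So $D$ has density zero. ∎

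### 2.3 $k=5$

We first eliminate the extremes. Suppose no distance exceeds $b$. With five candidates, moving inward then never hurts, as long as the distance stays above $(b+2)/5$. Iterating $b\mapsto(b+2)/5$ from $b=1$ leads to $1/2$, which corresponds to $x=1/4$ and $x=3/4$. This argument tolerates errors that are small only on average.

**Lemma 5.** *Let $k=5$ and $F_0\in\mathcal F^{\rm int}$. For every $d>1/2$, the sequence $u_t(d)$ vanishes on average.*

Later we need summable errors. In most generations, the distances concentrate enough that extreme positions lose mass at a fixed rate.

**Lemma 6.** *Let $k=5$ and $F_0\in\mathcal F^{\rm int}$. For every $d>1/2$, we have $u_T(d)\le0.99^{\,T}e^{o(T)}$.*

### 2.4 Two parties for $k\ge5$

The remaining steps apply both to $k=5$ and to larger $k$ without extreme candidates. Put $\kappa=0.47$ for $k=5$, and $\kappa=2/k$ for $k\ge6$. In late generations, a threshold with outer mass at least $\kappa$ keeps that property. This locates the parties.

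**Lemma 7.** *Under the hypotheses of Theorem 1(b) or (c), there is $d^*\in(0,1/2]$ with the following properties. If $d<d^*$, then $u_t(d)\to1$. If $d>d^*$, then $u_t(d)<\kappa$ for all large $t$.*

A smaller party could still survive beyond $d^*$. We exclude this using test sets at many scales just beyond $d^*$. At most scales, the test set grows faster than everything farther out.

**Lemma 8.** *In the setting of Lemma 7, $u_t(d)\to0$ for every $d>d^*$.*

Together these lemmas give $\nu_t\to\delta_{d^*}$. Setting $x^*=(1-d^*)/2$ proves the following.

**Theorem 3.** *Let $F_0\in\mathcal F^{\rm int}$. If $k=5$, or if $k\ge6$ and $F_0$ is supported in $[1/4,3/4]$, then $\mu_t\to\frac12(\delta_{x^*}+\delta_{1-x^*})$ for some $x^*\in[1/4,1/2)$.*

## 3 Negative results for $k\ge5$

Consider large parties at $x=0.2$ and $x=0.8$, together with a small centrist bloc of mass $c$. A lone centrist wins, but two centrists block each other and an end wins. So $c$ approximately follows the map $c\mapsto kc(1-c)^{k-1}$, which has an unstable fixed point near $(\ln k)/k$. We tune the initial mass to stay near this point. The main difficulty is to prevent any other position from invading when the density is positive everywhere.

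**Theorem 4.** *For every sufficiently large $k$, there is $F_0\in\mathcal F$ with density at least $k^{-3}$ on $[0,1]$ such that, in every generation $t$:*

- *the interval $[0.4,0.6]$ has mass between $(\ln k-1)/k$ and $(\ln k+1)/k$;*
- *mass at least $1-(\ln k+4)/k$ lies within $2^{-k^{1+t/2}}$ of $\{0.2,\,0.8\}$.*

*In particular, the dynamics do not converge to two parties.*

The interval-support hypothesis in Theorem 3 also cannot be dropped.

**Theorem 5.** *(a) For every $k\ge5$, some $F_0\in\mathcal F^+$ supported in $[1/4,3/4]$ does not converge to two parties. (b) For every sufficiently large $k$, there is $F_0\in\mathcal F^+$ for which $\mu_t$ has no weak limit.*

## 4 Discussion

With at most four candidates, imitation leads to the median voter whenever the initial support allows it. With five, it leads to two parties from every symmetric start without atoms or gaps. With many candidates, no such universal law holds.

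Symmetry matters for $k\ge5$. If $F_0$ is uniform on $[0,1/2]$, the rightmost candidate always wins, so $\mu_t\to\delta_{1/2}$ for every $k\ge2$.

Several questions remain. We do not know the least $k$ for which Theorem 1(b) fails. The example in Theorem 4 is finely tuned, so it does not settle the uniform start for $k\ge6$, including the four clusters that [12] observed at $k=8$. Finally, our proof shows that $x^*$ exists but does not compute it.

## References

[1] E. Akin. Domination or equilibrium. *Mathematical Biosciences* 50, 1980.

[2] G. W. Cox. Electoral equilibrium under alternative voting institutions. *American Journal of Political Science* 31, 1987.

[3] E. Dekel and S. Scotchmer. On the evolution of optimizing behavior. *Journal of Economic Theory* 57, 1992.

[4] A. Downs. *An Economic Theory of Democracy.* Harper, 1957.

[5] M. Duverger. *Political Parties.* Methuen, 1959.

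[6] R. Frongillo, M. Hsu, M. Monroe, and A. Thilagar. Equilibria in large position-optimization games. arXiv:2602.15225, 2026.

[7] H. Hotelling. Stability in competition. *Economic Journal* 39, 1929.

[8] T.-Y. Li and J. A. Yorke. Period three implies chaos. *American Mathematical Monthly* 82, 1975.

[9] F. Louge. On the stability of CSS under the replicator dynamic. IMW Working Paper 436, Bielefeld University, 2010.

[10] R. M. May. Simple mathematical models with very complicated dynamics. *Nature* 261, 1976.

[11] L. Samuelson and J. Zhang. Evolutionary stability in asymmetric games. *Journal of Economic Theory* 57, 1992.

[12] K. Tomlinson, T. Namjoshi, J. Ugander, and J. Kleinberg. Replicating electoral success. *AAAI*, 2025. Extended version: arXiv:2402.17109.

[13] Y. Viossat. Deterministic monotone dynamics and dominated strategies. arXiv:1110.6246.

[14] M. Weigel, D. Berriaud, and R. Wattenhofer. Trembling toward Duverger: convergence and cycles in synchronous plurality dynamics. arXiv:2610.23330, 2026.

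## A Additional proofs

### A.1 Proofs from Section 2

#### Proof of Theorem 2

For $k=2$, the candidate closer to $m$ wins. So the mass outside $[m-\delta,m+\delta]$, which is initially below one, is squared in each generation. Now let $k\in\{3,4\}$.

*One interval.* Take a short balanced $I$. Let $q=\mu_t(I)$, $u=1-q$, and $w=\mu_t(I^+\setminus I)\le u$. Let $l$ and $r$ be the masses left and right of $I$. Lemma 1 gives
$$\mu_{t+1}(I)\ge[(q+l)^k-l^k]+[(q+r)^k-r^k]-q^k-kq^{k-1}w.$$
The function $z\mapsto(q+z)^k-z^k$ is convex for $z\ge0$, so the bound is smallest at $l=r=u/2$. There its first three terms total $q+\frac12q(1+q)u$ for $k=3$, and $q+q^3u$ for $k=4$. In both cases,
$$\mu_{t+1}(I)\ge q(1+\xi),\qquad \xi=q^{k-2}(u-kw)\in[-1/2,1].$$
In particular, $\mu_t(I)>0$ for all $t$.

We have $(1+\xi)^{2-k}\le1-\xi/2$ on $[0,1]$, and $(1+\xi)^{2-k}\le1-6\xi$ on $[-1/2,0]$. Therefore
$$\mu_{t+1}(I)^{2-k}\le\mu_t(I)^{2-k}-u/2+24w. \tag{6}$$

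*Many intervals.* Fix a short balanced $I_0$ with $I_0^+\cap[0,1]\subset U$, and put $a_t=1-\mu_t(I_0)$. Choose balanced intervals $I_1,\dots,I_N$ with $I_n^+\subset I_{n-1}$. Their shells are disjoint. Summing (6), the finite nonnegative quantity $\Psi_t=\sum_{n=1}^N\mu_t(I_n)^{2-k}$ satisfies
$$\Psi_{t+1}\le\Psi_t-Na_t/2+24.$$
Hence $\limsup_T\frac1T\sum_{t<T}a_t\le48/N$. Since $N$ is arbitrary, $a_t$ vanishes on average.

By Lemma 1, a candidate outside $I_0^+$ loses if all its opponents are in $I_0$. Its fitness is thus at most $12a_t$. By (1) and the AM–GM inequality,
$$\mu_T([0,1]\setminus I_0^+)^{1/T}\le\frac{12}T\sum_{t<T}a_t\to0.\qquad∎$$

#### Proof of Lemma 5

Let $1/2<a<d\le3/4$ and $b=5a-2$. We show that if $u_t(b)$ vanishes on average, then so does $u_t(d)$. This suffices. Let $\beta$ be the infimum of the thresholds whose outer mass vanishes on average. Taking $a=3/5$ gives $\beta\le3/5$. If $\beta>1/2$, choosing $a<d<\beta<5a-2$ gives a contradiction.

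We may assume $u_0(d)>0$, so $S=(a,d)$ has positive mass. Let $\tilde y\in S$ and $y>d$.

*Dominance.* We claim that if no candidate is left of $-b$, then a candidate whose left neighbor is right of $a$ cannot win. If it is flanked, its score is below $1-a$, and hence below the average $4/5$. If it is rightmost and wins, then
$$2+y_1+y_4=s_1+s_3\le2s_5<4-4a.$$
Since $y_4>a$, this forces $y_1<-b$. The claim follows.

Now fix the opponents, suppose $y$ wins, and move that candidate to $\tilde y$. If no opponent is right of $\tilde y$, its score rises and no other score does, so it still wins.

It also still wins if no opponent is left of $-b$. By the claim, the move passes no opponent. If the candidate is leftmost, its score remains above $3$. Otherwise its score does not fall. The only rival score that can rise is that of its right neighbor, who cannot win by the claim.

So the probability that $y$ wins and $\tilde y$ loses is at most
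$$12\cdot\frac{u_t(b)}2\cdot\frac{u_t(\tilde y)}2=3u_t(b)u_t(\tilde y).$$

*A strict gain.* Draw $y$ from $\nu_t$ conditioned on $(d,1]$. With probability $\frac45(u_t(d)/2)^4$, all opponents are right of $d$ and $y$ is not leftmost. Then $\tilde y$ wins and $y$ loses. Hence
$$W_t((d,1])\le W_t(\tilde y)+15u_t(b)u_t(\tilde y)-u_t(d)^4/4. \tag{7}$$

*A lower bound on fitness.* Suppose all opponents are on the left, the first drawn has distance above $\tilde y$, and the other three distances lie in the same half of $[0,1]$. This has probability at least $u_t(\tilde y)/64$. The sorted distances $r_1\ge\dots\ge r_4$ then satisfy $r_1>\tilde y$ and $r_3-r_4\le1/2$. The rival scores are
$$2-r_1-r_2,\qquad r_1-r_3,\qquad r_2-r_4,\qquad \tilde y+r_3.$$
As $\tilde y<3/4$, all are below the candidate's score $2-\tilde y+r_4$. So $\frac5{64}u_t(\tilde y)\le W_t(\tilde y)\le5$.

Substituting these bounds into (7) and averaging over $\tilde y\in S$ gives
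$$W_t((d,1])/W_t(S)\le1+192\,u_t(b)-u_t(d)^4/20.$$
Now apply (4) and Lemma 4. ∎

The next two proofs use explicit polynomials for $k=5$. With $q=1-u$, define
$$A(q)=\frac{1-\Phi(u)}q=\tfrac58+\tfrac54q^2-\tfrac78q^4=q^4+5uq^3+5u^2q^2+\tfrac52u^3q+\tfrac58u^4,$$
$$\Phi_-(u)=\Phi(u)-\tfrac{15}8u^4q=5u^2q^3+\tfrac{15}2u^3q^2+\tfrac52u^4q+u^5.$$
The function $A$ is increasing on $[0,0.53]$. The function $\Phi_-$ is increasing on $[0,1]$, because $\Phi_-'(u)=5u\big[2q^3+u(\frac32q^2-uq+\frac12u^2)\big]\ge0$.

**Lemma 9.** *Let $k=5$, $\epsilon>0$, and $0\le d\le1/2-3\epsilon$. Put $u=u_t(d)$, $p=u_t(1/2-3\epsilon)$, and $f=u_t(1/2+\epsilon)$.*

*(a) With probability at least $\Phi_-(u)-5f$, there are at least two outer candidates and the winner is outer.*

*(b) If $f\le10^{-6}$ and $u\ge0.47$, then $u_{t+1}(d)\ge0.47$. If also $p<0.47$, then*
$$1-u_{t+1}(d)\le0.999(1-u)+5\cdot10^{-6}.$$

*Proof.* On the event of Lemma 3, the winner is outer, with two possible exceptions. Some distance may exceed $1/2+\epsilon$, which has probability at most $5f$. Otherwise, by Lemma 2, one candidate must be inner and the other four beyond $1/2-3\epsilon$, two on each side. This has probability $\frac{15}8(1-u)p^4$.

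So the event in (a) has probability at least $\Phi(u)-\frac{15}8(1-u)p^4-5f$. Part (a) follows from $p\le u$. Part (b) follows from the monotonicity above and the values
$$\Phi_-(0.47)>0.4707,\qquad A(0.53)+\tfrac{15}8(0.47)^4<0.999.\qquad∎$$

#### Proof of Lemma 6

Write $d=1/2+10\epsilon$ and $R=(d,1]$. We may assume $R$ has positive mass. Put $f_t=u_t(1/2+\epsilon)$ and $p_t=u_t(1/2-3\epsilon)$.

Call generation $t$ *clean* if $f_t\le10^{-6}$. By Lemma 5, the first $T$ generations include only $o(T)$ unclean ones. They therefore include only $o(T)$ maximal runs of clean ones. Since $W_t\le5$, it suffices to bound the product of $W_t(R)$ over any run of length $L$ by $C\cdot0.99^L$, with $C$ depending only on $\epsilon$.

By Lemma 9(b), each run consists of a *low phase*, where $p_t<0.47$, followed by a *high phase*, where $p_t\ge0.47$. Either phase may be empty.

Consider a candidate $y\in R$ whose opponents have distances $1/2+\epsilon\ge r_1\ge\dots\ge r_4$. If an opponent of distance at least $r_2-4\epsilon$ is on the right, the sum in (3) is at least $y-r_1-4\epsilon>0$, and $y$ loses. So, given these distances,
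$$\Pr(y\text{ wins})\le2^{-n},\qquad n=\#\{i:r_i\ge r_2-4\epsilon\}\ge2. \tag{8}$$

*High phase.* Use the threshold $1/2-3\epsilon$, and write $p=p_t$ and $q=1-p$. Let $\rho$ be five times the probability that all opponents are inner and a candidate at $d$ wins. Against inner opponents, moving an outer candidate inward only helps, as long as it stays outer.

If $j$ opponents are outer and none is beyond $1/2+\epsilon$, then $n\ge\max(j,2)$ in (8). Therefore
$$W_t(R)\le\rho+5pq^3+\tfrac{15}2p^2q^2+\tfrac52p^3q+\tfrac5{16}p^4+20f_t=\rho+\frac{\Phi_-(p)}p-\tfrac{11}{16}p^4+20f_t.$$
On the other hand, adding elections with exactly one outer candidate to those in Lemma 9(a) gives
$$p_{t+1}\ge\Phi_-(p)-5f_t+(p-f_t)\rho\ge\Phi_-(p)+p\rho-10f_t.$$
Using $p\ge0.47$ and $f_t\le10^{-6}$, we obtain
$$W_t(R)\le p_{t+1}/p_t-0.03\le0.99\,p_{t+1}/p_t.$$
The ratios telescope, and their product over the phase is at most $1/0.47$.

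*Low phase.* Fix a grid $0=g_0<\dots<g_M=1/2-3\epsilon$ with spacing at most $4\epsilon$. By Lemma 9(b), each grid point has $u_t(g_i)\in[0.47,0.99)$ in at most $5000$ generations of the phase. In all but $5000M$ generations, there is therefore an $i$ with $u_t(g_i)\ge0.99$ and $u_t(g_{i+1})<0.47$.

In such a generation, consider the event that at most one opponent has distance above $g_{i+1}$ and none has distance below $g_i$. Its probability is at least
$$0.53^4+4(0.47)(0.53)^3-0.04>0.31.$$
On this event, $n=4$ in (8). Hence
$$W_t(R)\le5\big(\tfrac14-\tfrac3{16}\cdot0.31\big)+20f_t<0.99.$$
Combining the two phases proves the required bound. ∎

#### Proof of Lemma 7

*The case $k\ge6$.* Lemmas 2 and 3 give $u_{t+1}(d)\ge\Phi(u_t(d))$. By (5),
$$\Phi(u)-u=\sum_{j=1}^{k-1}\big(1-2^{1-j}-j/k\big)B_j(u).$$
The coefficient is concave in $j$ and positive at $j=2$ and $j=k-1$, so it is positive in between. It equals $-1/k$ at $j=1$ and is at least $1/k$ at $j=2$.

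For $u\in[2/k,1)$ we have $B_2(u)>B_1(u)$, so $\Phi(u)>u$. Thus $u_t(d)\to1$ once it reaches $\kappa$. Take
$$d^*=\sup\{d:u_t(d)\ge\kappa\text{ for some }t\}\in(0,1/2].$$

*The case $k=5$.* By Lemmas 6 and 9(b), for each $d<1/2$ the inequality $u_t(d)\ge\kappa$ either holds for all large $t$ or fails for all large $t$. Let $d^*$ be the supremum of those $d<1/2$ for which it holds.

To see that $d^*>0$, take $\epsilon=1/12$ and a time $t_0$ from which $u_t(1/2+\epsilon)\le10^{-6}$. Since $\nu_{t_0}$ is atomless, some $d\in(0,1/4]$ has $u_{t_0}(d)\ge\kappa$, and this persists. The assertion for $d>d^*$ follows from the definition and Lemma 6.

Now let $0<d<d_1<d^*$, and take the test set $S=(d,d_1]$. Choose $\epsilon>0$ with $d_1<1/2-3\epsilon$. Put $f_t=u_t(1/2+\epsilon)$ and $q_t=1-u_t(d)$. Consider large $t$, so that $u_t(d_1)\ge0.47$.

Let $\widehat W_t(y)$ be five times the probability that $y$ is the end winner. Let $\mathcal E$ be the event that the opponents $z_1<\dots<z_4$ all have distance at least $1/2-3\epsilon$, two on each side, and that
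$$z_3-z_2>\max(2+z_1+z_2,\;2-z_3-z_4).$$

Suppose $y\le d_1$ and no opponent is beyond $1/2+\epsilon$. Then $y$ wins exactly when it is the end winner or $\mathcal E$ occurs. This follows from Lemma 2, once we note that on $\mathcal E$ its neighbors score less than $1-2\epsilon$, while the ends score at least $1-2\epsilon$. The two events are disjoint, so
$$\big|W_t(y)-\widehat W_t(y)-5\Pr(\mathcal E)\big|\le20f_t\qquad(0\le y\le d_1). \tag{9}$$
The term $\Pr(\mathcal E)$ does not depend on $y$.

By Lemma 3, the average of $\widehat W_t$ over $[0,d]$ is at most $A(q_t)$. For $y\in S$, use $y$ itself as the threshold, with $u=u_t(y)$ and $q=1-u$. By (3), $y$ is the end winner in each of the following cases:

- All opponents are outer and on the right.
- At least two opponents are outer, and all outer opponents are on the left.
- Exactly one opponent is outer, it is on the left, and the smallest and largest inner positions have negative sum. This last condition has conditional probability $1/2$.

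Adding these cases gives
$$\widehat W_t(y)\ge5uq^3+\tfrac{15}2u^2q^2+\tfrac52u^3q+\tfrac58u^4=A(q)+q^2\big(\tfrac52u^2-q^2\big)\ge A(q_t)+q_t^2/4,$$
where the last step uses $q_t\le q\le0.53$.

By (9), $W_t([0,d])\le W_t(S)-q_t^2/4+40f_t$, and $1/2\le W_t(S)\le5$ for large $t$. Hence
$$W_t([0,d])/W_t(S)\le\exp(-q_t^2/20+80f_t).$$
Lemma 6 gives $\sum_t f_t<\infty$, so (4) yields $q_T\le C\exp(-\sum_{t<T}q_t^2/20)$. Whether or not $\sum_t q_t^2$ converges, $q_T\to0$. ∎

#### Proof of Lemma 8

If $d^*=1/2$, use Lemma 6 or the support hypothesis. Otherwise fix $\ell\in(0,d^*)$ with $d:=d^*+\ell<1/2$, and choose $\epsilon>0$ with $d<1/2-3\epsilon$. We first show that $u_t(d)$ vanishes on average. We may assume $u_0(d)>0$.

*A polynomial inequality.* Let $\Phi_+=\Phi+2^{1-k}B_1$. We claim there is $c>0$, depending only on $k$, such that
$$\Phi_+'(v)-\Phi_+(v)/v\ge cv\qquad(0<v\le\kappa). \tag{10}$$
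Writing $\Phi_+=\sum_j\pi_jB_j$, we have
$$v\Phi_+'(v)-\Phi_+(v)=\sum_{j\ge1}\big[j(\pi_j-\pi_{j-1})-\pi_j\big]B_j(v).$$
For $j=1,2,3,4$, the coefficients are $0,\ \frac12-2^{2-k},\ 0,\ -\frac38$. All later coefficients are at least $-1$.

For $k=5$, the sum is $\frac38(B_2-B_4-B_5)$, and $B_4\le B_2/2$ and $B_5\le B_2/10$. For $k\ge6$, we have $B_{j+1}/B_j\le2/(j+1)$ when $j\ge2$. So $B_4\le B_2/3$ and $\sum_{j\ge5}B_j\le B_2/5$. In both cases the sum is at least $B_2(v)/10$, which proves (10).

*Test sets.* Let $\ell_n=4^{-n}\ell$ and $r_n=d^*+\ell_n$. Fix $N$. For $1\le n\le N$, put
$$S_n=(r_{n+1},r_n],\qquad P_n=(r_n,1].$$
These sets have positive mass. At scale $n$, call a candidate *stray* if its distance is in $(r_{n+2},r_{n-1}]$, below $d^*-\ell_{n+2}$, or above $1/2+\epsilon$. Let $\sigma_{n,t}$ be the stray mass.

Each point lies in at most three of the intervals $(r_{n+2},r_{n-1}]$, and the other stray masses tend to zero. So $\sum_n\sigma_{n,t}\le4$ for large $t$.

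Use the threshold $r_n$, and write $v=\nu_t(P_n)$ and $q=1-v$. An inner candidate who is not stray has distance within $\ell_{n+2}$ of $d^*$. We claim that
$$W_t(P_n)\le\Phi_+(v)/v+k^2\sigma_{n,t},\qquad W_t(S_n)\ge\Phi_+'(v)-k^2\sigma_{n,t}. \tag{11}$$

For the first bound, $\Phi_+(v)$ is the probability that either the event of Lemma 3 occurs, or there is exactly one outer candidate and all others are on the opposite side. Consider any other election with an outer winner.

- If it has exactly one outer candidate, say on the right, then some inner candidate is also on the right. Unless an inner candidate is stray, the sum in (3) is at least $\ell_n-3\ell_{n+2}>0$, and the outer candidate loses.
- If it has several outer candidates, Lemmas 2 and 3 force some distance to exceed $1/2+\epsilon$.

In either case, there is an outer candidate and a different stray candidate. This has probability at most $k^2v\sigma_{n,t}$.

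For the second bound, take $y\in S_n$ and consider three disjoint events:

1. All opponents are outer and on the right.
2. There are outer opponents, and all of them are on the left. We exclude the case of a single outer opponent with all other opponents on the right.
3. All opponents are inner and on the left.

Their total probability is
$$(v/2)^{k-1}+\Big[(1-v/2)^{k-1}-q^{k-1}-(k-1)\tfrac v2(q/2)^{k-2}\Big]+(q/2)^{k-1}=\Phi_+'(v)/k.$$
If no opponent is stray, $y$ is the end winner on each event. This is immediate from (3) for event 1, and for event 2 with at least two outer opponents. For event 2 with one outer opponent, the sum in (3) is at most $\ell_n-\ell_{n-1}+2\ell_{n+2}<0$. For event 3, it is at most $r_n-3(d^*-\ell_{n+2})<0$. Since $y<1/2-3\epsilon$, Lemma 2 shows that $y$ wins. This proves (11).

The calculation for event 3 also shows that $y$ wins whenever all opponents are on the left with distances in $[d^*-\ell_{n+2},\,1/2+\epsilon]$. Thus $k2^{-k}\le W_t(S_n)\le k$ for large $t$.

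*Averaging over scales.* For large $t$, we have $u_t(d)\le v<\kappa$. So (10) and (11) give
$$\ln\frac{W_t(P_n)}{W_t(S_n)}\le-c_1u_t(d)+c_2\sigma_{n,t},$$
where $c_1,c_2>0$ depend only on $k$. Apply (4), average the logarithms over $n$, and use $u_T(d)\le\nu_T(P_n)$. This gives
$$\ln u_T(d)\le C_N+\frac{4c_2T}N-c_1\sum_{t<T}u_t(d),$$
with $C_N$ independent of $T$. Since $N$ is arbitrary, Lemma 4 shows that $u_t(d)$ vanishes on average.

*From averages to convergence.* Consider a candidate beyond $d^*+3\ell$ whose opponents all have distances in $[d^*-\ell,d^*+\ell]$. By (3), it wins only if they are all on the opposite side. Its fitness is therefore at most
$$k2^{1-k}+k^2\big[u_t(d)+1-u_t(d^*-\ell)\big].$$
The bracket vanishes on average. By the AM–GM inequality,
$$u_T(d^*+3\ell)\le\big(k2^{1-k}+o(1)\big)^T\to0.$$
Since $\ell$ can be arbitrarily small, the lemma follows. ∎

### A.2 Proofs from Section 3

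#### Proof of Theorem 4

All asymptotic notation here refers to $k\to\infty$, uniformly in $t$ and in the parameter $c$ below.

*The construction.* Let $\epsilon_t=2^{-k^{1+t/2}}$, and partition the distances into
$$K=[0,0.2],\qquad E_t=(0.2,\,0.6-\epsilon_t),\qquad O_t=[0.6-\epsilon_t,\,0.6],\qquad R=(0.6,1].$$
Let $\lambda$ be the distribution of $0.6-2^{-k/U}$, where $U$ is uniform on $(0,1)$. It has a density, and
$$\lambda([0.6-g,\,0.6])=\frac k{\log_2(1/g)}\qquad(0<g\le\epsilon_0).$$
In particular, $\lambda(O_j)=k^{-j/2}$.

Put $c_\pm=(\ln k\pm1)/k$. For $c\in[c_-,c_+]$, define
$$\nu_0=(c-0.2k^{-3})\,\mathrm{Unif}(K)+k^{-3}\,\mathrm{Unif}[0,1]+(1-c-0.8k^{-3})\,\lambda.$$
Write $c_t=\nu_t(K)$, so $c_0=c$. We will use $\nu_t\le k^t\nu_0$, which follows from (1), and $k^t\epsilon_t\le k^{-5}$.

Call generation $t$ *good* if $c_t\in[c_-,c_+]$ and
$$\nu_t(E_t)\le2/k,\qquad \nu_t(R)\le k^{-3},\qquad \nu_t(O_{t+j})\ge\tfrac12k^{-j/2}\quad\text{for all }j\ge1.$$
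Generation $0$ is good. It suffices to find $c$ for which every generation is good.

If no candidate is in $R$, both ends score at least $0.8$. A flanked candidate can then exceed $0.8$ only if its neighbors are on opposite sides and outside $K$. Hence:

> **(★)** If no candidate is in $R$, a flanked candidate can win only if no other candidate is in $K$.

In Steps 1–4, assume that generation $t$ is good.

*Step 1: the centrist mass.* Call an election *typical* if no distance lies in $R\cup(0.2,\,0.2+3\epsilon_t]$ and each side has at least two candidates in $O_{t+1}$. An election is typical with probability $1-O(k^{-2})$.

In a typical election, both ends lie in $O_{t+1}$ and score at most $0.8+2\epsilon_t$. By (★), a winner in $K$ requires exactly one candidate in $K$, and a winner in $E_{t+1}$ requires none. With $\gamma(c)=kc(1-c)^{k-1}$, this gives
$$c_{t+1}\le\gamma(c_t)+O(k^{-2}),\qquad \nu_{t+1}(E_{t+1})\le(1-c_t)^k+O(k^{-2}). \tag{12}$$

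Conversely, suppose a typical election has exactly one candidate in $K$, and some side has no candidate in $E_t$. The candidate in $K$ then scores more than
$$(0.6-\epsilon_t)+(0.2+3\epsilon_t)=0.8+2\epsilon_t,$$
so it wins. Given exactly one candidate in $K$, the probability that some side has no candidate in $E_t$ is at least $2e^{-1}-e^{-2}-o(1)>0.6$. Therefore
$$c_{t+1}\ge0.6\,\gamma(c_t)-O(k^{-2}). \tag{13}$$

We have $\gamma(c_\pm)=(e^{\mp1}+o(1))c_\pm$, while $c_+/c_-\to1$ and $0.6e>1$. It follows that
$$c_t=c_-\ \Longrightarrow\ c_{t+1}>c_+,\qquad\quad c_t=c_+\ \Longrightarrow\ c_{t+1}<c_-. \tag{14}$$

*Step 2: the intermediate mass.* Suppose $c_{t+1}\le c_+$. By (13),
$$(1-c_t)^k\le\frac{\gamma(c_t)}{kc_t}\le\frac{5/3+o(1)}k.$$
So (12) gives $\nu_{t+1}(E_{t+1})\le2/k$.

*Step 3: the extreme mass.* Consider a candidate beyond $0.6+\epsilon_t$. If no opponent is in $R$ and some opponent on its side is in $O_t$, it scores less than $0.8$ and loses to the other end. So its fitness is at most
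$$k\Big[k^{-2}+\big(1-\tfrac14k^{-1/2}\big)^{k-1}\Big]\le\tfrac12.$$
The remaining part of $R$ satisfies $\nu_{t+1}((0.6,\,0.6+\epsilon_t])\le k^{t+1}\epsilon_t\le k^{-4}$. Hence $\nu_{t+1}(R)\le k^{-3}$.

*Step 4: the large parties keep narrowing.* Choose $h$ so that $Q=[0.6-h,\,0.6]$ has $\nu_t(Q)=1/k$. Since $\nu_t(O_{t+1})>1/k$, we have $h\le\epsilon_{t+1}$. Thus $s=\log_2(1/h)\ge k^{(t+3)/2}$, and
$$\nu_t([0.6-2h,\,0.6-h))\le k^t\Big(\frac k{s(s-1)}+h\Big)=O(k^{-2}).$$
So $Q^+=[0.6-2h,\,0.6]$ has mass $(1+o(1))/k$.

Take a candidate in $Q$, and consider the event that:

- at least two opponents on the left are in $Q$;
- no opponent on the right is in $Q^+$;
- no opponent is in $R$, and at least two are in $K$.

The last condition has probability $1-o(1)$. By the Poisson limit, the event has probability
$$\big(1-\tfrac32e^{-1/2}\big)e^{-1/2}+o(1)>1/20.$$
On this event, the candidate is rightmost and scores more than $0.8+2h$. The leftmost candidate scores at most $0.8+2h$, and (★) excludes a flanked winner. So $W_t\ge k/20$ on $Q$.

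The sets $Q$ and $O_{t+1+j}$ are nested. Hence, for every $j\ge1$,
$$\nu_{t+1}(O_{t+1+j})\ge\frac k{20}\min\Big(\frac1k,\ \tfrac12k^{-(j+1)/2}\Big)\ge\tfrac12k^{-j/2}.$$

*Step 5: choosing the parameter.* Steps 2–4 show that if generation $t$ is good and $c_{t+1}\in[c_-,c_+]$, then generation $t+1$ is good. Each $c_t$ is a polynomial in $c$.

We construct nested closed intervals $J_t$, starting with $J_0=[c_-,c_+]$. For parameters in $J_t$, generations $0,\dots,t$ will be good, and $c_t$ will take the values $c_-$ and $c_+$ at the two endpoints of $J_t$, in some order.

Given $J_t$, (14) shows that $c_{t+1}$ exceeds $c_+$ at one endpoint and is below $c_-$ at the other. By continuity, some closed subinterval $J_{t+1}$ is mapped by $c_{t+1}$ onto $[c_-,c_+]$, with endpoints going to endpoints. This continues the construction.

For $c\in\bigcap_tJ_t$, every generation is good. Then $c_t\in[c_-,c_+]$ and
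$$\nu_t(O_t)\ge1-c_+-2/k-k^{-3}\ge1-(\ln k+4)/k.$$
Returning to $x=(1+y)/2$ proves the theorem. ∎

#### Proof of Theorem 5

**(a)** We have $\Phi(0)=\Phi'(0)=0$, $\Phi(1)=1$, and $\Phi'(1)=k2^{2-k}<1$. So $\Phi$ has a fixed point $u^*\in(0,1)$.

Let the distance be uniform on $[0.4,0.5]$ with probability $u^*$, and uniform on $[0,0.1]$ otherwise. Use the threshold $0.1$. A single outer candidate loses by (3), since $0.4>3\cdot0.1$. Lemmas 2 and 3 then give $u_{t+1}(0.1)=\Phi(u_t(0.1))$. Both groups keep their masses forever.

**(b)** Let the distance be uniform on $[0,0.01]$ with probability $q$, and uniform on $[0.59,0.61]$ otherwise. Use the threshold $0.01$. By (2), the winner is inner in exactly two cases:

- There is an inner candidate, and some side has no outer candidate.
- There is exactly one inner candidate, and each side has at least two outer candidates.

The inner mass therefore follows the map
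$$H(q)=1-\Phi(1-q)+(1-k2^{2-k})\,kq(1-q)^{k-1}.$$
For $q\le1/2$, this equals $kq\big[(1-q)^{k-1}+O(k(3/4)^k)\big]$.

For large $k$, we have $H(H(k^{-3}))\sim1/k>k^{-3}$. Also $H(1/k)\to1/e$, so $H(H(1/k))$ is exponentially small, and in particular below $1/k$. Some $q\in(k^{-3},1/k)$ therefore satisfies $H(H(q))=q$.

Since $H(q)>q$ throughout that interval, this point has period two. Starting from it, the mass of the central group alternates between two values, so $\mu_t$ has no weak limit. ∎
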